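\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\p}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title[Cubics with vanishing hessian]{A short proof of the classification of cubics with vanishing hessian in $\p^N$, $N\leq 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gondim and Russo classified the cubic hypersurfaces of $\p^N$, $N\leq 6$, which have vanishing hessian and are not cones. These are scrolls tangent to the dual $Z^*$ of their polar image, and they admit one of two canonical forms. We derive the whole classification from one tangent space computation and one $3\times 3$ determinant. The first shows that the polar quadrics of the points of $Z^*$ have rank at most two. The second shows that a polar quadric of rank at most two is singular along $Z^*$.
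\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short, self-contained proof of the following result of Gondim and Russo \cite{GR}, together with their finer descriptions for $N=4,5,6$ (Theorems \ref{P4}, \ref{P5}, \ref{P61} and \ref{P62} below). We denote by $Z$ the closure of the image of the polar map and by $Z^*\subset\p^N$ its dual variety.

\begin{main}
Let $X=V(f)\subset\p^N$, $N\leq 6$, be a cubic hypersurface with vanishing hessian which is not a cone. Then $N\geq 4$, $\codim Z=1$, and $X$ is a Special Perazzo Cubic Hypersurface, singular along $\langle Z^*\rangle$. In suitable coordinates one of the following holds, where $D$ is a cubic form and the $C^i$ are quadratic forms.
\begin{enumerate}
\item[(A)] $Z^*$ is a conic, $X$ is a scroll in $\p^2$ tangent to $Z^*$, and
$$f=x_0x_{N-1}^2+2x_1x_{N-1}x_N+x_2x_N^2+D(x_3,\ldots,x_N).$$
\item[(B)] $N=6$, $Z^*$ is a quadric or cubic surface in a $\p^3$, $X$ is a scroll in $\p^3$ tangent to $Z^*$, and
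$$f=\sum_{i=0}^3x_iC^i(x_4,x_5,x_6)+D(x_4,x_5,x_6).$$
\end{enumerate}
\end{main}

Hesse believed that only cones have vanishing hessian. Gordan and Noether \cite{GN} showed that this is right exactly for $N\leq 3$, and Perazzo \cite{Pe} studied the cubic counterexamples up to $N=6$. Gondim and Russo repaired and completed Perazzo's work. See \cite[Chapter 7]{Ru} for an account of the subject, \cite{FFG} for another treatment of $N=4$, and \cite{BFG} for an application to Lefschetz properties.

The proof in \cite{GR} starts from the Gordan--Noether identity. It obtains $\codim Z=1$ by hyperplane sections, so that each $N$ needs the classification in $\p^{N-1}$. It then examines how the fibers of the Perazzo map meet one another, and reaches the canonical forms through a projective characterization of Special Perazzo Cubic Hypersurfaces. None of these steps is needed here. We prove directly that $\langle Z^*\rangle\subseteq\Sing X$, with no assumption on $\codim Z$. The canonical forms and the equality $\codim Z=1$ follow in a few lines, and the geometry is read off from the equations. Besides linear algebra we use generic smoothness and the fact that a curve of degree one is a line. Reflexivity enters only in the description of $X^*$.

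Several ingredients are borrowed. Differentiating the equation of the kernel of the hessian matrix is a classical device. It occurs in Davenport's work \cite{Da}, and recently in \cite[Section 3]{BBGW}. Our setting is that of Bricalli, Favale and Pirola \cite[Section 2]{BFP}, who used the same incidence variety to reprove the theorem of Gordan and Noether. The facts $y^2=0$ and $x\notin T$ in the proof of Lemma \ref{tangent} are in their paper, and so is the case of Lemma \ref{ranktwo} in which $z$ is a point of $Z^*$ and $r=1$. For $\codim Z=1$ the inequality of Lemma \ref{tangent} is \cite[Theorem 2.8]{GR}. The observation that the fibers form a pencil when $Z^*$ is a curve is in \cite[Theorem 4.1]{GR}, and the determinant bounding $\deg Z^*$ goes back to Perazzo, see \cite[Theorem 3.8]{GR}. The simplification comes from the rank two case of Lemma \ref{ranktwo}, which we have not met elsewhere, and from keeping $\codim Z$ as an unknown in the dimension count.

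Section \ref{prelim} fixes the notation, and Section \ref{polar} contains the two lemmas. In Section \ref{canonical} we obtain the canonical forms and the scroll structure, which completes the proof of the Theorem. Section \ref{small} spells out the cases $N=4,5,6$, and Section \ref{higher} records what remains true for $N\geq 7$.

\section{Preliminaries}\label{prelim}

\subsection{Polar quadrics}

Let $\K$ be an algebraically closed field of characteristic zero, let $E=\K^{N+1}$, and let $f\neq 0$ be a cubic form on $E$. We write $xyz$ for the symmetric trilinear form with $x^3=f(x)$, and $xy\in E^*$ for the linear form $z\mapsto xyz$. The \emph{polar quadric} of $y\in E$ and its kernel are
$$Q_y(x)=x^2y=\frac13\sum_i y_i\frac{\partial f}{\partial x_i}(x),\qquad K_y=\{x\in E: xy=0\}.$$
Thus $\rk Q_y=\dim yE=N+1-\dim K_y$, and $x\in K_y$ if and only if $y\in K_x$.

The matrix of $6Q_y$ is the hessian matrix of $f$ at $y$. Hence $X=V(f)$ has vanishing hessian if and only if $K_y\neq 0$ for all $y$. It is a cone if and only if the partial derivatives of $f$ are linearly dependent. \emph{From now on $X$ has vanishing hessian and is not a cone}, so the linear map $y\mapsto Q_y$ is injective.

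A point $[y]$ is singular on $X$ if and only if $y^2=0$. So a subspace $S\subseteq E$ satisfies $\p(S)\subseteq\Sing X$ if and only if $SS=0$, and in that case
\begin{equation}\label{taylor}
f(x+s)=f(x)+3Q_s(x)\qquad\text{for all } x\in E,\ s\in S.
\end{equation}

\subsection{The dual of the polar image}

The polar map is $[x]\mapsto[x^2]$. By generic smoothness, the affine tangent space to $Z$ at $[x^2]$ is $xE$ for general $x$. The annihilator of $xE$ is $K_x$. Therefore $c=\codim Z\geq 1$ is the minimal value of $\dim K_x$. Let $U\subseteq E$ be the open set where this minimum is attained, and put
$$I=\{(x,y)\in U\times E: xy=0\}.$$
This is a vector bundle over $U$, hence smooth and irreducible. The closure $Y\subset E$ of its second projection is the affine cone over $Z^*$.

Throughout, $(x,y)$ is a general point of $I$, so that $x$ is general in $E$ and $y$ is general in $Y$. We set
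$$M=\langle Y\rangle,\qquad T=T_yY\subseteq M,\qquad r=\rk Q_y\geq 1.$$
Note that $\rk Q_z\leq r$ for every $z\in Y$.

\begin{defin}
Suppose that $X$ is irreducible and $c=1$. The \emph{Perazzo map} $\mathcal P_X:\p^N\dashrightarrow Z^*$ sends $[x]$ to the point $\p(K_x)$. One calls $X$ a \emph{Special Perazzo Cubic Hypersurface} if the closures of the general fibers of $\mathcal P_X$ are linear spaces containing a fixed $\p^{N-\dim Z^*-1}$.

We say that $X$ is a \emph{scroll in $\p^a$ tangent to $Z^*$} if it carries an irreducible family of $a$-planes such that a general $p\in X$ lies on exactly one of them, and this one contains the projective tangent space to $Z^*$ at $\mathcal P_X(p)$.
\end{defin}

\section{The polar quadrics of the points of $Z^*$}\label{polar}

In this section $N$ is arbitrary.

\begin{lema}\label{tangent}
Every $z\in Y$ satisfies $z^2=0$. Moreover
$$x^2T=0,\qquad \dim T=r+c,\qquad 2r+c\leq N.$$
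\end{lema}

\begin{proof}
A tangent vector $(v,w)$ to $I$ at $(x,y)$ satisfies $vy+xw=0$. As it varies, $v$ runs over all of $E$ and, by generic smoothness, $w$ runs over all of $T$. Hence
\begin{equation}\label{key}
xT=yE.
\end{equation}
Evaluating these linear forms at $x$ gives $x^2T=0$, and evaluating them at $y$ gives $y^2=0$. Since $y$ is general, $z^2=0$ on all of $Y$. Differentiating this equation gives $T\subseteq K_y$.

The linear space $K_x$ lies in $Y$ and contains $y$, so it lies in $T$. By \eqref{key}, multiplication by $x$ maps $T$ onto $yE$ with kernel $K_x$, whence $\dim T=r+c$. Finally $x\in K_y$, but $x\notin T$ because $x^3\neq 0$. Thus $r+c<\dim K_y=N+1-r$.
\end{proof}

\begin{lema}\label{ranktwo}
If $z\in E$ and $\rk Q_z\leq 2$, then $zM=0$.
\end{lema}

\begin{proof}
We may assume $z\neq 0$, so that $Q_z(x)\neq 0$ for general $(x,y)\in I$. For any $v\in E$, the Gram determinant of $Q_z$ on the three vectors $x,y,v$ vanishes. Since $xy=y^2=0$, this reads
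$$0=\det\begin{pmatrix} zx^2&0&zxv\\ 0&0&zyv\\ zxv&zyv&zv^2\end{pmatrix}=-Q_z(x)\,(zyv)^2.$$
So $zy=0$ for general $y\in Y$, and these vectors span $M$.
\end{proof}

\begin{prop}\label{span}
If $N\leq 6$, then $r\leq 2$. Whenever $r\leq 2$, we have $MM=0$, that is $\langle Z^*\rangle\subseteq\Sing X$, and $T\subsetneq M\subsetneq K_y$. In particular
\begin{equation}\label{chain}
r+c<\dim M<N+1-r.
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from $2r+c\leq N$. If $r\leq 2$, then Lemma \ref{ranktwo} applies to every $z\in Y$, so $MM=0$ and $M\subseteq K_y$. We have $x\in K_y\setminus M$ because $x^2\neq 0$. We have $T\neq M$ because $x^2T=0$, whereas $x^2z=Q_z(x)\neq 0$ for a fixed non-zero $z\in M$ and general $x$.
\end{proof}

\section{Canonical forms and scroll structures}\label{canonical}

\begin{thm}\label{forms}
Let $N\leq 6$. Then $c=1$, $\dim Z^*=r$ and $\dim M=r+2$. There are coordinates in which $M=\langle e_0,\ldots,e_{r+1}\rangle$ and
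\begin{enumerate}
\item[i)] if $r=1$, then $N\geq 4$ and $f$ has the form displayed in {\rm (A)};
\item[ii)] if $r=2$, then $N=6$ and $f$ has the form displayed in {\rm (B)}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $m=\dim M$ and take coordinates with $M=\langle e_0,\ldots,e_{m-1}\rangle$. Since $MM=0$, formula \eqref{taylor} gives
$$f=\sum_{i=0}^{m-1}x_iC^i(x_m,\ldots,x_N)+D(x_m,\ldots,x_N),\qquad C^i=3Q_{e_i}.$$
By Lemma \ref{tangent}, $\dim Z^*=r+c-1$.

If $r=2$, then \eqref{chain} reads $2+c<m<N-1\leq 5$. This forces $c=1$, $m=4$ and $N=6$, and we are done.

If $r=1$, then for each $z\in Y$ we have $Q_z=\ell_z^2$ with $\ell_z\in E^*$. The sum of two non-proportional squares has rank two, so the linear space $K_x\subseteq Y$ has dimension $c=1$. Hence $Z^*$ is a curve. As $z\mapsto Q_z$ and $[\ell]\mapsto[\ell^2]$ are embeddings, the points $[\ell_z]$ form an irreducible curve $\Gamma\simeq Z^*$ in $\p(E^*)$. Now $\ell_z(x)=0$ if and only if $z\in K_x$. So a general hyperplane meets $\Gamma$ in a single point, and $\Gamma$ is a line.

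Therefore the $Q_z$, $z\in M$, are exactly the quadratic forms in two independent linear forms $\ell,\ell'$. Thus $m=3$, and $N\geq 4$ by \eqref{chain}. Since $MM=0$, the forms $\ell,\ell'$ vanish on $M$, so we may take them as $x_{N-1},x_N$. It remains to choose the basis of $M$ for which $(C^0,C^1,C^2)=(\ell^2,2\ell\ell',\ell'^2)$.
\end{proof}

In both cases $C^0,\ldots,C^{r+1}$ are linearly independent quadratic forms in the last $r+1$ variables. Conversely, every cubic of either shape has vanishing hessian, because $r+2$ of its partial derivatives involve only $r+1$ variables. We now read off the geometry.

\begin{prop}\label{scroll}
Let $N\leq 6$. Then:
\begin{enumerate}
\item[i)] $X$ is irreducible and is a Special Perazzo Cubic Hypersurface;
\item[ii)] $Z^*$ is a hypersurface of $\p(M)=\p^{r+1}$ with $2\leq\deg Z^*\leq r+1$;
\item[iii)] if $S\supseteq M$ and $\p(S)=\p^a\subseteq\Sing X$, then $X$ is a scroll in $\p^a$ tangent to $Z^*$. The $a$-plane through a general point $[p]\in X$ is the projectivization of
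$$\Lambda_S(p)=\K p\oplus\{s\in S: p^2s=0\}.$$
\end{enumerate}
\end{prop}

\begin{proof}
i) The form $f$ has degree one in $x_0,\ldots,x_{r+1}$. If it were reducible, it would have a non-constant factor free of these variables, and this factor would divide every $C^i$. But $r+2$ independent quadratic forms in $r+1$ variables have no common factor.

The closure of the fiber of $\mathcal P_X$ over $[y]$ is $\p(K_y)=\p^{N-r}$. It contains $V(x_{N-r},\ldots,x_N)=\p^{N-r-1}$, since $Q_y$ involves only the last $r+1$ variables.

ii) For $z\in M$, let $\delta(z)$ be the determinant of $Q_z$ as a form in these $r+1$ variables. Then $\delta$ is a form of degree $r+1$ vanishing on $Y$. In these variables $Q_y$ has corank one, with kernel spanned by the image of $x$. So the coefficient of $t$ in $\delta(y+tz)$ is a non-zero constant times $Q_z(x)$, and $\delta\neq 0$. Hence $\deg Z^*\leq r+1$. The degree is not one because $Z^*$ spans $\p(M)$.

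iii) By i), $X$ does not lie in the quadric $V(C^0)$, so $p^2S\neq 0$. By \eqref{taylor} we have $f(tp+s)=3t^2\,p^2s$ for $s\in S$. Hence $\p(\Lambda_S(p))$ is an $a$-plane in $X$, and it is the closure of the fiber through $[p]$ of the projection of $X$ from $\p(S)$. These fibers form the required family.

We check the tangency. Since $MM=0$, the subspaces
$$\{z\in M: vz=0\}\qquad\text{and}\qquad\{z\in M: v^2z=0\}$$
depend only on the class of $v\in E$ modulo $M$. For $v=x$ the first is $K_x=\K y$, so $\mathcal P_X$ factors through the projection to $\p(E/M)$. The second is $T$, because $T$ is a hyperplane of $M$, $x^2T=0$ and $x^2M\neq 0$. By \eqref{taylor}, $f$ has a zero on $x+M$, so $X$ dominates $\p(E/M)$. We may therefore assume $p\equiv x\pmod M$. Then $\mathcal P_X([p])=[y]$ and $T\subseteq\Lambda_S(p)$.
\end{proof}

The Theorem of the Introduction now follows from Proposition \ref{span}, Theorem \ref{forms} and Proposition \ref{scroll} with $S=M$.

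\section{The classification in $\p^4$, $\p^5$ and $\p^6$}\label{small}

Two of the statements below describe $X^*$, and one computation serves for both. Suppose $N=2r+2\leq 6$. Put $u=(x_{r+2},\ldots,x_N)$ and $C=(C^0,\ldots,C^{r+1})$, so that $f=\sum x_iC^i(u)+D(u)$. Let $\widetilde Z$ be the closure of the image of $C:\p^r\dashrightarrow\p^{r+1}$.

\begin{lema}\label{dual}
In this situation $Z$ is the cone over $\widetilde Z$ with vertex $\langle Z^*\rangle^*=\p^r$, and $\widetilde Z$ is the dual of $Z^*$ in its linear span. The map $C$ is birational onto $\widetilde Z$, and $X^*$ is the closure of the union, for general $u$, of the $r$-planes
$$\Pi_u=\{[tC(u):\eta]\ :\ t\in\K,\ \eta\in\K^{r+1},\ \eta\cdot u=tD(u)\}.$$
\end{lema}

\begin{proof}
The gradient of $f$ is $(C(u),\eta)$, where $\eta=\sum x_i\nabla C^i(u)+\nabla D(u)$. Fix a general $u$. The linear part of $(x_0,\ldots,x_{r+1})\mapsto\eta$ is multiplication by $6x$ on $M$, whose kernel $K_x$ has dimension one. So $\eta$ takes every value in $\K^{r+1}$, and $Z$ is the stated cone. Consequently $Z^*\subset\p(M)$ is the dual of $\widetilde Z$, and conversely by reflexivity.

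The point $[C(u)]$ determines the tangent hyperplane to $\widetilde Z$ there, which is $[y]$. In turn $[y]$ determines $[u]$, as the kernel of $Q_y$ in the last $r+1$ variables. Thus $C$ is birational. Finally, Euler's formula gives $\eta\cdot u=2f+D(u)$, so the equation $f=0$ is equivalent to $\eta\cdot u=D(u)$.
\end{proof}

Recall that $X$ always has vanishing hessian and is not a cone. By Theorem \ref{forms} there is no such $X$ for $N\leq 3$.

\subsection{Cubics in $\p^4$}

\begin{thm}\label{P4}
If $N=4$, then $X$ is projectively equivalent to
$$V(x_0x_3^2+2x_1x_3x_4+x_2x_4^2).$$
Moreover $(\Sing X)_{\red}=\p^2$, $X^*$ is the cubic scroll $S(1,2)$, and $X$ is the projection of the Segre variety $\p^1\times\p^2\subset\p^5$ from an external point.
\end{thm}

\begin{proof}
We are in case (A). Write $D=l_0x_3^2+l_2x_4^2$ with $l_0,l_2$ linear in $x_3,x_4$, and absorb $l_0,l_2$ into $x_0,x_2$. The reduced singular locus is then visibly $V(x_3,x_4)$. For $u=(s,t)$, the line $\Pi_u$ joins $(s^2:2st:t^2:0:0)$ to $(0:0:0:-t:s)$, and these lines sweep out $S(1,2)$. Finally consider
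$$\big((s:t),(\alpha:\beta:\gamma)\big)\mapsto(2\alpha t:\beta t-\alpha s:-2\beta s:\gamma s:\gamma t).$$
For each $(s:t)$ this is a linear isomorphism of $\p^2$ onto the plane
$$V(tx_3-sx_4,\ s^2x_0+2stx_1+t^2x_2),$$
and the union of these planes is $X$. So these five bilinear forms have no common zero and define the required projection.
\end{proof}

\subsection{Cubics in $\p^5$}

\begin{thm}\label{P5}
If $N=5$, then $X$ is a Special Perazzo Cubic Hypersurface and a scroll in $\p^2$ tangent to the conic $Z^*$. It is projectively equivalent to
$$V(x_0x_4^2+2x_1x_4x_5+x_2x_5^2+D(x_3,x_4,x_5)).$$
\end{thm}

\begin{proof}
Case (B) requires $N=6$, so we are in case (A).
\end{proof}

\subsection{Cubics in $\p^6$}

Here $\dim Z^*=r$ is $1$ or $2$.

\begin{thm}\label{P61}
If $N=6$ and $\dim Z^*=1$, then $X$ is a Special Perazzo Cubic Hypersurface and a scroll in $\p^2$ tangent to the conic $Z^*$. It is projectively equivalent to
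$$V(x_0x_5^2+2x_1x_5x_6+x_2x_6^2+D(x_3,x_4,x_5,x_6)),$$
where $V(D)\subset\p^3$ is not singular along the line $R=V(x_5,x_6)$. One of the following holds:
\begin{enumerate}
\item[i)] $(\Sing X)_{\red}=\langle Z^*\rangle=\p^2$;
\item[ii)] $(\Sing X)_{\red}=\p^3$, and $X$ is also a scroll in $\p^3$ tangent to $Z^*$;
\item[iii)] $(\Sing X)_{\red}=\p^3_1\cup\p^3_2$, and $X$ is a scroll in $\p^3$ tangent to $Z^*$ in two ways. The two $3$-planes through a general point of $X$ meet in the plane of the first scroll through that point.
\end{enumerate}
\end{thm}

\begin{proof}
We are in case (A). If $V(D)$ were singular along $R$, then $D\in(x_5,x_6)^2$ and $\partial f/\partial x_3$ would be a quadratic form in $x_5,x_6$. It would then be a linear combination of the first three partial derivatives, and $X$ would be a cone. Hence $R\cap\Sing V(D)$ is cut out on $R$ by quadrics which are not all zero, so it has at most two points.

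On $(\Sing X)_{\red}$ we have $x_5=x_6=0$, and where $x_5=x_6=0$ the gradients of $f$ and $D$ agree. So $(\Sing X)_{\red}$ is the union of $\p(M)$ and of the $3$-planes $\p(S_j)$ joining $\p(M)$ to the points of $R\cap\Sing V(D)$. Proposition \ref{scroll} applies to each $S_j$. If there are two of them, then $S_1\cap S_2=M$ and $p\notin S_1+S_2$ for general $[p]\in X$. Therefore $\Lambda_{S_1}(p)\cap\Lambda_{S_2}(p)=\Lambda_M(p)$.
\end{proof}

\begin{thm}\label{P62}
If $N=6$ and $\dim Z^*=2$, then:
\begin{enumerate}
\item[i)] $Z^*\subset\p^3$ is a quadric or cubic surface, and $X$ is a Special Perazzo Cubic Hypersurface and a scroll in $\p^3$ tangent to $Z^*$;
\item[ii)] in suitable coordinates $f=\sum_{i=0}^3x_iC^i(x_4,x_5,x_6)+D(x_4,x_5,x_6)$;
\item[iii)] $Z$ is a cone with vertex $\langle Z^*\rangle^*=\p^2$ over the surface $\widetilde Z$ dual to $Z^*\subset\p^3$. The variety $X^*$, whose dual is $X$, is a scroll in planes over $\widetilde Z$. Away from the vertex, it meets a general generator of $Z$ in one plane of its ruling.
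\end{enumerate}
\end{thm}

\begin{proof}
Parts i) and ii) are case (B). Part iii) is Lemma \ref{dual}: the plane $\Pi_u$ lies in the generator over $[C(u)]$, and $C$ is birational.
\end{proof}

\section{Remarks on higher dimensions}\label{higher}

Lemma \ref{tangent} gives $r=\dim Z^*+1-\codim Z$ for every $N$. So Proposition \ref{span} shows that $\langle Z^*\rangle\subseteq\Sing X$ whenever $\dim Z^*\leq\codim Z+1$, in any dimension. The case $r=1$ of Theorem \ref{forms} does not use $N\leq 6$ either. It gives the form (A) whenever $Z^*$ is a curve, as in \cite[Theorem 4.1]{GR}.

The bound $N\leq 6$ served twice: to obtain $r\leq 2$, and to make \eqref{chain} decisive when $r=2$. The second use already fails for $N=7$. The determinant of a generic $3\times 3$ matrix with one entry set to zero has $r=2$, $c=1$ and $\dim M=4$. Its four forms $C^i$ involve four variables, and it is not a Special Perazzo Cubic Hypersurface \cite[Section 5]{GR}.

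\end{document}
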